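\documentclass[paper=a4,numbers=noenddot]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{exa}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Xb}{\overline{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}

\title{Infinite genus from recurrence, \\ finite area, or a dense trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Randecker showed that a wild singularity forces a translation surface to have infinite genus, provided that the singularities are discrete, a condition on short saddle connections holds, and the flow is recurrent in two directions.

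We remove the first two assumptions. For surfaces with countably many singularities, we also replace recurrence by finite area, a case she left open, or by the existence of one dense trajectory. In each case, if the genus is finite then the metric completion is a closed translation surface. Examples show that the hypotheses are sharp.
\end{abstract}

On a closed translation surface, the cone angles determine the genus. For a general translation surface $X$, the singularities are the points that are added in the metric completion $\Xb$, and they need not have a cone angle at all. Bowman and Valdez \cite{BV} began the systematic study of these \emph{wild} singularities. We refer to the book of Delecroix, Hubert, and Valdez \cite{DHV} for background and for many examples.

The familiar surfaces with a wild singularity have infinite genus, but an example of Hooper and Randecker \cite[Example 5.6]{Ran} has genus $0$. So one asks what else is needed to force infinite genus. To our knowledge, the strongest answer so far is the main theorem of Randecker \cite{Ran}. It assumes that the set of singularities is discrete, that the geodesic flow is recurrent in two directions, and that the wild singularity fulfills \emph{xossiness}. The last condition asks for arbitrarily short saddle connections, each of which is crossed only by saddle connections of length bounded away from $0$. At the end of her article, Randecker raises the possibility of replacing recurrence by finite area. Poincar\'e recurrence does not settle this, because a single singularity can absorb a set of trajectories of positive area, as her icicled surface shows \cite[Example 5.5]{Ran}.

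We prove that recurrence suffices with no assumption on the singularities, and that finite area suffices with neither recurrence nor xossiness. The conclusion is stronger too: it identifies the surface when the genus is finite, and it locates the genus otherwise. We call a point of $\Xb$ \emph{conical} if $\Xb$ looks like a closed translation surface near it (Definition~\ref{def:conical}).

\begin{thm}\label{thm:main}
Let $X$ be a translation surface with at least one of the following properties:
\begin{enumerate}
\item The geodesic flow is recurrent in two nonparallel directions.
\item There are at most countably many singularities, and the area is finite or, more generally, $\liminf_{r\to\infty}\operatorname{area}(B(p,r))/r=0$ for some $p\in X$.
\item There are at most countably many singularities, and there is a dense trajectory.
\end{enumerate}
Then either $\Xb$ is a closed translation surface or $X$ has infinite genus. Moreover, every singularity that is not conical lies in a nonplanar end. In particular, if there is a wild singularity then $X$ has infinite genus.
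\end{thm}

\noindent
A discrete set of singularities is countable, so (ii) settles the case of finite area in the setting of \cite{Ran}. It applies, for instance, to the icicled surface. It also extends an observation of Bowman \cite[Proposition 1.2]{Bow}, who treats finite area when $X$ is already known to be a compact Riemann surface with finitely many punctures.

The hypotheses are sharp in the following sense. One recurrent direction is not enough in (i), and linear area growth is not enough in (ii), even with only one singularity. In (ii) and (iii), countability cannot be relaxed to a condition such as Hausdorff dimension zero: every Cantor subset of the circle is isometric to the set of singularities of a counterexample.

We obtain two further results. A Gauss--Bonnet formula holds for all surfaces in Theorem~\ref{thm:main}. Also, an isolated wild singularity forces infinite genus whenever $X$ has finitely many ends or a dense trajectory, whatever the other singularities are (Theorem~\ref{thm:isolated}).

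Whereas \cite{Ran} constructs nonseparating curves one at a time, we start from a part of $X$ of genus $0$ and determine its metric completion. Section~\ref{sec:basics} fixes the terminology. Section~\ref{sec:criterion} shows that this completion is a disk if almost no trajectory is lost in it. In Section~\ref{sec:absorb}, we prove that a singularity can absorb a positive area of trajectories only if genus accumulates at it. Section~\ref{sec:dense} treats dense trajectories. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, its consequences, and the examples.

\section{Basics on singularities, ends, and trajectories}\label{sec:basics}

A \emph{translation surface} is a connected surface $X$ with an atlas whose transition maps are translations. It is a Riemann surface with a nowhere vanishing holomorphic $1$--form $\omega=dz=dx+\mathrm{i}\,dy$, an area measure $m$, and a path metric $d$. The set of \emph{singularities} $\Sigma=\Xb\setminus X$ is closed in $\Xb$. Balls $B(p,r)$ and closures $\cl(\cdot)$ are taken in $\Xb$. Areas of subsets of $\Xb$ refer to their intersection with $X$. The word ``countable'' includes finite.

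An isolated singularity is a \emph{cone angle} or an \emph{infinite angle singularity} if a punctured neighbourhood of it is a finite or an infinite cyclic translation covering of a punctured Euclidean disk, respectively. All other isolated singularities are \emph{wild}. This notion is not suitable for singularities that are not isolated, as a torus minus a convergent sequence and its limit shows. We use the following one in general.

\begin{definition}[Conical points]\label{def:conical}
A point $p\in\Xb$ is \emph{conical of multiplicity $k\geq1$} if, for some $\epsilon>0$, there is an isometry from $B(p,\epsilon)$ onto the $\epsilon$--ball around $0$ in $(\C,|d(w^k)|)$ that maps $p$ to $0$ and pulls $d(w^k)$ back to $\omega$ on $B(p,\epsilon)\cap X$. A conical singularity of multiplicity $1$ is \emph{removable}. We call $\Xb$ a \emph{closed translation surface} if it is compact and all its points are conical.
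\end{definition}

\noindent
An isolated singularity is conical exactly if it is a cone angle singularity. A closed translation surface is a compact Riemann surface to which $\omega$ extends holomorphically.

For every singularity $\sigma$, the set $B(\sigma,\epsilon)\cap X$ is path-connected \cite[Proposition 2.7]{Ran}. Indeed, any two of its points can be joined by almost shortest paths to a point very close to $\sigma$. These sets avoid any given compact subset of $X$ when $\epsilon$ is small. Hence they determine an end $e(\sigma)$ of $X$, and we say that $\sigma$ \emph{lies in} this end. An end is \emph{planar} if it has a neighbourhood of genus $0$. A surface has infinite genus if and only if it has a nonplanar end; see \cite{Ric}.

\begin{definition}[Planar pieces]
A \emph{planar piece} is a connected subsurface $D\subseteq X$ of genus $0$ that is closed as a subset of $X$ and whose boundary $\partial D$ is one simple closed polygon. We say that $D$ \emph{closes up} if $\cl(D)$ is a compact disk with boundary $\partial D$ and consists of conical points.
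\end{definition}

\begin{lem}[Topology of planar pieces]\label{lem:top}
Let $X$ be a translation surface.
\begin{enumerate}
\item Every planar end has a neighbourhood that is a planar piece. If $X$ has finite genus $g$ then it consists of a compact subsurface of genus $g$ and finitely many disjoint planar pieces attached along the boundary curves.
\item Every simple closed polygon in the interior of a planar piece $D$ bounds a planar piece in $\inte D$. Every closed curve in $D$ has algebraic intersection number $0$ with every closed curve in $X$.
\item If $D$ is a planar piece and $\sigma\in\Sigma\cap\cl(D)$ then $B(\sigma,\epsilon)\cap X\subseteq\inte D$ for small $\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), exhaust $X$ by compact connected subsurfaces with polygonal boundary such that each complementary component has one boundary curve. These are the canonical exhaustions of \cite[Chapter I]{AS}.

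For (ii), the polygon separates $D$, and we take the side that does not contain $\partial D$. In particular, the polygon separates $X$. Every closed curve in $D$ is homologous to a sum of such polygons, which gives the second statement.

For (iii), take $\epsilon<d(\sigma,\partial D)$. Then the connected set $B(\sigma,\epsilon)\cap X$ meets $D$ and misses $\partial D$.
\end{proof}

\noindent
For a direction $\theta\in S^1$, let $F_\theta^t$ be the partially defined geodesic flow. Its maximal orbits are the \emph{trajectories}. A forward or backward half-trajectory \emph{escapes} if it eventually leaves every compact subset of $X$ for good. A half-trajectory of finite length converges to a singularity, in which we say it \emph{ends}, so it escapes. A \emph{saddle connection} is a trajectory both of whose halves end in singularities.

The trajectory of $p$ is \emph{forward recurrent} if $F_\theta^{t_n}(p)\to p$ for some $t_n\to\infty$. This does not depend on the choice of $p$ on the trajectory, and backward recurrence is defined likewise. As in \cite{Ran}, the flow $F_\theta$ is \emph{recurrent} if almost every point has a forward recurrent trajectory.

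When only one direction is involved, we usually take it to be vertical and write $F^t$. Let $T\subseteq X$ be an embedded compact segment or a simple closed polygon, with the finite measure $\nu=|dx|$. We disregard the finitely many trajectories through endpoints and vertices of $T$. They are null for both $\nu$ and $m$, and they contain all vertical sides. For $p\in T$, let $\tau(p)\in(0,\infty]$ be the time of first return to $T$ or, if there is no return, the length of the forward half-trajectory. We use two standard facts, which can be read off in flow boxes:
\begin{itemize}
\item The first return map is injective and preserves $\nu$ where it is defined.
\item The map $(p,t)\mapsto F^t(p)$ is injective on $\{0<t<\tau(p)\}$ and takes $\nu\otimes dt$ to $m$.
\end{itemize}
In particular, a Borel subset of $T$ is null if and only if the union of the trajectories through it is null. All sets that we measure below are Borel.

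We fix a countable family $\mathcal T$ of embedded compact horizontal segments such that every vertical segment of positive length crosses arbitrarily short members of $\mathcal T$ in their interiors.

\begin{lem}[Returning and escaping]\label{lem:escape}
\leavevmode
\begin{enumerate}
\item For almost every $p\in T$, the forward half-trajectory of $p$ returns to $T$ or escapes.
\item If the flow is recurrent then, for almost every $p\in X$, neither half-trajectory of $p$ escapes.
\end{enumerate}
\end{lem}

\begin{proof}
(i) It suffices to consider $W=\{p\in T:\tau(p)=\infty\}$. Let $K\subseteq X$ be compact, and choose $\epsilon>0$ such that its closed $\epsilon$--neighbourhood $K'$ is a compact subset of $X$. The time spent in $K'$, integrated over $W$, is at most $m(K')<\infty$. Each visit to $K$ is followed by a stay of length $\epsilon$ in $K'$. So for almost every $p\in W$, the set of times spent in $K$ is bounded. Now let $K$ run through an exhaustion.

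(ii) For forward half-trajectories, this is clear. For $T\in\mathcal T$, the first return map is defined almost everywhere. It is injective and preserves a finite measure, so its image has full measure. If a backward half-trajectory escapes then its trajectory has an earliest intersection with some $T\in\mathcal T$. That point is not in the image of the first return map. Hence these trajectories form a null set.
\end{proof}

\section{Criterion for a planar piece to close up}\label{sec:criterion}

All three cases of the main theorem will be reduced to the criterion in this section.

\begin{definition}[Leaks and crossings]
A planar piece $D$ \emph{leaks} in a direction $\theta$ if the points of $D$ that have an escaping half-trajectory of $F_\theta$ contained in $D$ form a set of positive area. A \emph{crossing} of $D$ is a compact segment of a trajectory whose endpoints lie on $\partial D$ and whose interior lies in $\inte D$.
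\end{definition}

\begin{prop}[Pieces without leaks close up]\label{prop:criterion}
If there are two nonparallel directions in which a planar piece $D$ does not leak then $D$ closes up.
\end{prop}

\noindent
The proof takes three lemmas. The first one is a relative of \cite[Lemma 2.9]{Ran}, where recurrence is used to show that saddle connections do not separate.

\begin{lem}[Vanishing flux]\label{lem:flux}
If $D$ does not leak in the vertical direction then $dx$ is exact on $D$.
\end{lem}

\begin{proof}
The homology of $D$ is generated by simple closed polygons $\gamma\subseteq\inte D$ without vertical sides. Orient such a polygon as the boundary of a planar piece $D'\subseteq D$. The flow enters $D'$ through the union $\gamma_+$ of the sides with $dx>0$ and leaves it through the union $\gamma_-$ of the other sides.

If a point of $\gamma_+$ does not return to $\gamma$ then its forward half-trajectory stays in $D'$. By Lemma~\ref{lem:escape}~(i), almost all of these half-trajectories escape. As $D$ does not leak, such points form a null set. So the first return map sends almost all of $\gamma_+$ into $\gamma_-$, and $\nu(\gamma_+)\leq\nu(\gamma_-)$. Reversing time gives the opposite inequality. Therefore $\int_\gamma dx=\nu(\gamma_+)-\nu(\gamma_-)=0$.
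\end{proof}

\begin{lem}[Crossings fill the piece]\label{lem:fill}
Suppose that $D$ leaks in neither of two nonparallel directions $\theta_1,\theta_2$. Then $m(D)<\infty$ and, for $j=1,2$, almost every point of $D$ lies on a crossing in direction $\theta_j$.
\end{lem}

\begin{proof}
Applying Lemma~\ref{lem:flux} in both directions, we get $\omega=df$ for a continuous function $f\colon D\to\C$. Along a half-trajectory of infinite length in $D$, we have $|f|\to\infty$. Thus every half-trajectory contained in $D$ escapes. It follows that, for almost every point of $D$, both half-trajectories in direction $\theta_j$ reach $\partial D$. Every crossing has length at most $\operatorname{diam}f(\partial D)$, so
\[
m(D)\leq\operatorname{length}(\partial D)\cdot\operatorname{diam}f(\partial D)<\infty.\qedhere
\]
\end{proof}

\noindent
The third lemma is an elementary instance of removability for the intrinsic metric, a notion studied by Kalmykov, Kovalev, and Rajala \cite{KKR}.

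\begin{lem}[Avoiding a set with two null projections]\label{lem:metric}
Let $Q\subseteq\C$ be a parallelogram, written as $[0,1]^2$ in affine coordinates $(u,v)$. Let $E\subseteq Q$ be a compact set such that $u(E)$ and $v(E)$ are null sets. Then any two points of $\inte Q\setminus E$ are joined in $Q\setminus E$ by paths of length arbitrarily close to their Euclidean distance.
\end{lem}

\begin{proof}
Move the points slightly so that they differ in both coordinates, their $u$--coordinates are not in $u(E)$, and their $v$--coordinates are not in $v(E)$. Let $c\colon[0,1]\to Q$ be the segment between them. The set
\[
S=\{t: u(c(t))\in u(E)\text{ or }v(c(t))\in v(E)\}
\]
is a compact null subset of $(0,1)$. Cover it by finitely many disjoint intervals $(s_i,t_i)\subseteq(0,1)$ of total length less than $\epsilon$. On $[s_i,t_i]$, replace $c$ by the path that first follows the line $v=v(c(s_i))$ and then the line $u=u(c(t_i))$. Both lines miss $E$. The new path avoids $E$, and the length has increased by $O(\epsilon)$.
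\end{proof}

\noindent
We now extend $\omega$ by integrating along crossings. This is in the spirit of the classical removability theorems for holomorphic functions with finite Dirichlet integral \cite{AB}, with trajectories in place of straight lines in the plane.

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
The union of $D$ and an open collar of $\partial D$ is a Riemann surface of genus $0$. By Koebe's uniformization theorem, every such surface embeds conformally in the Riemann sphere. The image of $\partial D$ is a Jordan curve, and the two halves of the collar lie on different sides of it. We may therefore identify $\inte D$ with $\Omega\setminus E$, where $\Omega\subseteq\C$ is a bounded Jordan domain with boundary $\partial D$ and $E\subseteq\Omega$ is compact. Replacing $D$ by $\overline\Omega$ gives a Riemann surface $X'=X\sqcup E$.

We first show that $\omega$ extends holomorphically to $X'$. Write $\omega=a(w)\,dw$ on $\Omega\setminus E$ and set $a=0$ on $E$. Then $\int_\Omega|a|^2=m(D)<\infty$ by Lemma~\ref{lem:fill}.

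Let $\varphi\in C_c^\infty(\Omega)$. The Dirichlet integral is conformally invariant, so the gradient of $\varphi$ in the flat metric lies in $L^2(D,m)$, and hence in $L^1(D,m)$. As $\varphi$ vanishes on $\partial D$, the directional derivative $\partial_{\theta_j}\varphi$ has integral $0$ along every crossing in direction $\theta_j$. Lemma~\ref{lem:fill} and Fubini's theorem give
\[
\int_D\partial_{\theta_j}\varphi\,dm=0\qquad(j=1,2).
\]
In the translation charts, $\partial/\partial\bar z$ is a linear combination of $\partial_{\theta_1}$ and $\partial_{\theta_2}$ with constant coefficients. Consequently,
\[
\int_\Omega a\,\frac{\partial\varphi}{\partial\bar w}\,d\bar w\wedge dw
=\int_D d\varphi\wedge\omega
=2\mathrm{i}\int_D\frac{\partial\varphi}{\partial\bar z}\,dm=0 .
\]
By Weyl's lemma, $a$ agrees almost everywhere with a holomorphic function on $\Omega$. By continuity, the two agree everywhere on $\Omega\setminus E$, so $\omega$ extends. The zeros of the extension lie in the compact set $E$, so they form a finite set $Z$. As the extension vanishes almost everywhere on $E$, the set $E$ is null. In particular, $X$ is dense in $X'$.

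It remains to compare $d$ with the path metric $d'$ of $|\omega|$ on $X'$. Around a point of $E\setminus Z$, choose a closed flat parallelogram $Q\subseteq\Omega\setminus Z$ with sides in the directions $\theta_1,\theta_2$. Almost every point of $Q$ lies on a crossing of $D$ in direction $\theta_j$. The crossing misses $E$ and has its endpoints outside $Q$. Hence almost every maximal segment of $Q$ in direction $\theta_j$ misses $E$. This means that Lemma~\ref{lem:metric} applies to $E\cap Q$.

Take a rectifiable path in $X'$ between two points of $X$. With an arbitrarily small increase in length, we can make it polygonal and disjoint from $Z$. Subdivide it so that each side lies in the interior of such a parallelogram or in a flat disk in $X$, and move the vertices slightly off $E$. By Lemma~\ref{lem:metric}, we then obtain a path in $X$ of almost the same length. So $d=d'$ on $X$.

Thus $\Xb$ is also the completion of $X'$. Being locally compact, $X'$ is open in $\Xb$. All points of $X'$ are conical, by the local normal form of a holomorphic $1$--form, and $\cl(D)=\overline\Omega$.
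\end{proof}

\section{Singularities that absorb trajectories}\label{sec:absorb}

A piece of finite area can still leak, because trajectories may end in its singularities. The next proposition excludes this for any single singularity, isolated or not.

\begin{prop}[Absorption forces genus]\label{prop:absorb}
Let $\sigma$ be a singularity. Suppose that the trajectories in some fixed direction that end in $\sigma$ cover a set of positive area. Then $B(\sigma,\epsilon)\cap X$ has infinite genus for every $\epsilon>0$.
\end{prop}

\begin{proof}
If one of these sets has finite genus then a compact subsurface carries all of its genus, and a smaller ball misses that subsurface. So we assume that $U=B(\sigma,\epsilon)\cap X$ has genus $0$. We will find two closed curves in $U$ that cross exactly once, which is a contradiction. We may assume that the trajectories are vertical and end in $\sigma$ in forward time.

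The final part of each of these trajectories stays in $U$ and has a last intersection with some $T\in\mathcal T$ with $T\subseteq U$. As $\mathcal T$ is countable, there is such a $T$ for which the following set $A$ has positive measure: it consists of the interior points $a$ of $T$ whose open forward half-trajectory $\rho_a$ lies in $U\setminus T$ and ends in $\sigma$. The rays $\rho_a$ are pairwise disjoint. We identify $T$ with an interval in $\R$.

For every polygonal path $\beta$ in $X$, we have
\begin{equation}\label{eq:shadow}
\nu(\{a\in A:\rho_a\cap\beta\neq\emptyset\})\leq\operatorname{length}(\beta).
\end{equation}
Indeed, the points $F^t(s)$ with $s$ interior to $T$ and $0<t<\tau(s)$ form an open set $V$ that contains all the rays. On $V$, the function $F^t(s)\mapsto s$ is locally the horizontal coordinate up to a constant. So it maps each of the countably many subpaths of $\beta$ in $V$ to a set whose measure is at most the length of that subpath.

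Choose $a_1<a_3$ in $A$ and $\delta>0$ such that both $A\cap(a_1,a_3)$ and $A\cap(a_3,\infty)$ have measure greater than $\delta$. As $\rho_{a_1}$ and $\rho_{a_3}$ both converge to $\sigma$, they are joined near $\sigma$ by a polygonal path $\beta\subseteq U\setminus T$ of length less than $\delta$. Let $\gamma\subseteq U$ be the closed curve formed by $[a_1,a_3]$, the path $\beta$, and the initial parts of the two rays up to the endpoints of $\beta$.

By \eqref{eq:shadow}, there are $a_2,a_4\in A$ with $a_1<a_2<a_3<a_4$ whose rays miss $\beta$, and hence miss $\gamma$. As $\gamma$ is a compact subset of $X$, a small ball around $\sigma$ is disjoint from it. Join $\rho_{a_2}$ to $\rho_{a_4}$ by a path $\beta'\subseteq U$ in that ball.

For small $\kappa>0$, the rectangle $\{F^{-t}(s):s\in T,\ 0<t\leq\kappa\}$ is embedded in $U$ and misses $T$ and $\beta$. It also misses every ray $\rho_a$, since its points flow into $T$. Define a closed curve $\gamma'$ as follows. Go from $a_2$ along $\rho_{a_2}$, then along $\beta'$, and back along $\rho_{a_4}$ to $a_4$. Then go down by $\kappa$, horizontally to the point below $a_2$, and up to $a_2$. The curves $\gamma$ and $\gamma'$ meet only in $a_2$, and there they cross transversally.
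\end{proof}

\noindent
In particular, on a surface of finite genus with countably many singularities, the flow in every direction is defined almost everywhere for all time. So by \cite[Proposition 4.2]{Ran}, xossiness holds automatically for a wild singularity if the genus is finite and the singularities are discrete. We will use the following consequence instead.

\begin{prop}[Pieces of small area close up]\label{prop:area}
Let $D$ be a planar piece such that $\Sigma\cap\cl(D)$ is countable and $\liminf_{r\to\infty}m(D\cap B(p,r))/r=0$ for some $p\in X$. Then $D$ closes up.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:criterion}, it suffices to show that $D$ leaks in no direction. Suppose that it leaks in the vertical direction. By Lemma~\ref{lem:top}~(iii) and Proposition~\ref{prop:absorb}, the trajectories that end in a point of the countable set $\Sigma\cap\cl(D)$ form a null set. So, after reversing time if necessary, a set of points of positive area has escaping forward half-trajectories of infinite length in $D$.

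Each of these has a last intersection with some member of $\mathcal T$. Hence there are $T\in\mathcal T$ and a set $W\subseteq T$ with $\nu(W)>0$ such that $\tau=\infty$ on $W$ and the forward half-trajectories from $W$ stay in $D$. If $T\subseteq B(p,c)$ then
\[
m(D\cap B(p,r+c))\geq\nu(W)\,r\qquad\text{for all }r>0 .
\]
This contradicts the assumption.
\end{proof}

\section{Planar pieces with dense crossings}\label{sec:dense}

A single trajectory is a null set, so the previous arguments do not apply to it directly. The aim of this section is to turn density into a bound on the area.

\begin{prop}[Dense crossings imply finite area]\label{prop:dense}
Let $D$ be a planar piece such that $\Sigma\cap\cl(D)$ is countable. If the vertical crossings of $D$ cover a dense subset of $D$ then $m(D)<\infty$.
\end{prop}

\noindent
We say in this case that $D$ \emph{has dense crossings}. Every planar piece contained in $D$ then has dense crossings too.

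\begin{lem}[Dense trajectories give dense crossings]\label{lem:PB}
If $X$ has a dense vertical trajectory then every planar piece $D$ has dense crossings.
\end{lem}

\begin{proof}
Compact segments are nowhere dense, so the trajectory is not closed and remains dense when a compact segment is removed. Hence it is forward or backward recurrent, say forward. By the Poincar\'e--Bendixson theorem, a recurrent orbit of a smooth vector field on a plane domain is closed. So no forward half of the trajectory is contained in $\inte D$. It follows that all its sufficiently late points in $\inte D$ lie on crossings. By recurrence, these points accumulate at every point of the trajectory in $\inte D$.
\end{proof}

\noindent
For discrete $\Sigma$, the next lemma is contained in \cite[Proposition 3.1]{Ran}. We need it without that assumption and give a different proof.

\begin{lem}[Short saddle connections]\label{lem:short}
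Let $D$ be a planar piece and $\sigma\in\cl(D)$ a wild singularity. Then there are arbitrarily short saddle connections from $\sigma$ to itself.
\end{lem}

\begin{proof}
Suppose not. Choose $\epsilon>0$ such that $B(\sigma,3\epsilon)$ contains no other singularity and all saddle connections from $\sigma$ to itself have length at least $2\epsilon$. Let $U=B(\sigma,\epsilon)\cap X$. For $p\in U$, set $r(p)=d(p,\sigma)=d(p,\Sigma)$.

Following straight lines from $p$ defines a local translation $\exp_p$ from the disk $\{|v|<r(p)\}$ onto $B(p,r(p))$. It is $1$--Lipschitz, so it extends to a map from the closed disk to $\Xb$. The image is compact and therefore contains $\sigma$. There is only one boundary point $v(p)$ that is mapped to $\sigma$, because the chord between two such points would give a saddle connection of length less than $2\epsilon$.

The map $v\colon U\to\C$ is continuous. Indeed, suppose $p_n\to p$ and $v(p_n)\to v'$. For $t<1$, the point $\exp_p(tv')=\lim\exp_{p_n}(tv(p_n))$ has distance at most $(1-t)r(p)$ from $\sigma$. Thus $v'=v(p)$.

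We claim that $-v$ is a local translation. Identify a flat disk $N\subseteq U$ around $p$ of radius less than $r(p)/4$ with a disk in $\C$. For $q\in N$, put $\zeta(q)=q+v(q)\in\C$. Let $T\subseteq N$ be a segment centered at $p$ and perpendicular to $v(p)$. If $\theta$ is close to the direction of $v(p)$ and $q$ lies in a small disk $N'$ around $p$ then the line through $\zeta(q)$ in direction $\theta$ meets $T$ in a point $t_\theta(q)$.

Apart from its endpoint, the segment from $t_\theta(q)$ to $\zeta(q)$ lies in the open Euclidean disk of radius $r(q)$ around $q$. Applying $z\mapsto\exp_q(z-q)$, we see that the trajectory from $t_\theta(q)$ in direction $\theta$ ends in $\sigma$. The set $t_\theta(N')$ is connected. By Lemma~\ref{lem:top}~(iii) and Proposition~\ref{prop:absorb}, it is null in $T$, so it is a point. Using two such directions $\theta$, we conclude that $\zeta$ is constant on $N'$. This proves the claim.

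So $f=-v$ is a local translation from $U$ to $\{0<|z|<\epsilon\}$ with $|f|=d(\cdot,\sigma)$. Every segment in the punctured disk lifts from every preimage of its initial point. Indeed, a partial lift converges in $\Xb$ to a point whose distance from $\sigma$ lies in $(0,\epsilon)$, and such a point belongs to $U$. Hence $f$ is a covering. As $U$ is connected, the covering is cyclic, and $\sigma$ is not wild.
\end{proof}

\begin{lem}[Dense crossings exclude wild singularities]\label{lem:nowild}
If a planar piece $D$ has dense crossings then $\cl(D)$ contains no wild singularity.
\end{lem}

\begin{proof}
Suppose that $\sigma\in\cl(D)$ is wild. By Lemmas~\ref{lem:short} and~\ref{lem:top}~(iii), there is a saddle connection $s\subseteq\inte D$ from $\sigma$ to itself. It is a properly embedded line in $X$.

If $s$ did not separate $X$, there would be a closed curve $\gamma$ in $X$ that crosses $s$ exactly once. As in \cite[Lemma 2.8]{Ran}, we could cut off the two ends of $s$ and join the new endpoints in a small ball around $\sigma$ that misses $\gamma$. This would give a closed curve in $D$ that crosses $\gamma$ once, contrary to Lemma~\ref{lem:top}~(ii).

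So $X\setminus s$ has two components. The component $O$ that does not contain $\partial D$ is a nonempty open subset of $D$. A crossing that meets $O$ has to pass through $s$ once into $O$ and once out of $O$. This is impossible, since a trajectory crosses the straight segment $s$ always in the same sense, or not at all.
\end{proof}

\noindent
We call a planar piece a \emph{band} if its oriented boundary consists of four segments: a \emph{bottom} with $dx>0$, an upward vertical side, a \emph{top} with $dx<0$, and a downward vertical side. Each vertical crossing of a band runs from an interior point of the bottom to an interior point of the top. It cuts the band into a left and a right part, and the crossings are linearly ordered from left to right.

\begin{lem}[Trajectories in a band]\label{lem:band}
Let $R$ be a band with dense crossings such that $\Sigma\cap\cl(R)$ is countable and contains no removable singularity. Then a crossing starts at every interior point of the bottom.
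\end{lem}

\begin{proof}
We first show that $\cl(R)$ contains no singularity. Otherwise, by Baire's theorem, the countable closed set $\Sigma\cap\cl(R)$ has an isolated point $\sigma$. It is isolated in $\Sigma$ by Lemma~\ref{lem:top}~(iii). It is not removable, and by Lemma~\ref{lem:nowild} it is not wild. So its angle is at least $4\pi$, possibly infinite. Hence $\inte R$ contains an embedded sector at $\sigma$ with polar coordinates $(r,\phi)$, where $0<r<\epsilon$ and $-1<\phi<3\pi+1$, such that the rays $\alpha_j=\{\phi=j\pi\}$ for $j=0,1,2,3$ are horizontal. They leave $\sigma$ to the right for even $j$ and to the left for odd $j$.

By density, there are crossings $\ell_j$ that meet $\alpha_j$. Choose $r_0<\epsilon$ such that the connected set $V=B(\sigma,r_0)\cap X$ lies in $\inte R$ and misses all four crossings. A horizontal segment in $R$ that runs to the right can pass a crossing only from left to right. Therefore $V$ lies to the left of $\ell_0,\ell_2$ and to the right of $\ell_1,\ell_3$. For even $j$ and odd $k$, it follows that $\ell_k$ lies strictly to the left of $\ell_j$, that $\alpha_j$ misses $\ell_k$, and that $\alpha_k$ misses $\ell_j$.

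Fix $0<r_2<r_1<r_0$. Let $\gamma$ be the closed curve that starts at $(r_1,0)$ and follows $\alpha_0$ outward, $\ell_0$ upward, the top of $R$, $\ell_2$ downward, and $\alpha_2$ inward, and then closes along the arc $\{r_1\}\times[0,2\pi]$. Define $\gamma'$ in the same way from $\alpha_1,\ell_1,\ell_3,\alpha_3$ and the arc $\{r_2\}\times[\pi,3\pi]$. By the order of the crossings, the two curves use disjoint parts of the top. They meet only in the point $(r_1,\pi)$, where they cross transversally. This is impossible in genus $0$. So $\cl(R)=R$.

The set $S$ of initial points of crossings is nonempty and open in the bottom, and the length of the crossing is a locally affine function on $S$. Let $(a,b)$ be a component of $S$. The crossings that start in $(a,b)$ form the image of a Euclidean trapezoid under a $1$--Lipschitz map. This map extends to the closed trapezoid, with values in $\cl(R)=R$. The images of the two vertical edges are segments of trajectories from $a$ and from $b$ to the top. Since $a,b\notin S$, they must be the endpoints of the bottom.
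\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Add the removable singularities in $\cl(D)$ to $X$ and to $D$. This gives a translation surface with the same completion, and it changes neither the area of $D$ nor the density of its crossings. The genus of $D$ is still $0$, because closed polygons can be perturbed off a countable set. So we may assume that $\cl(D)$ contains no removable singularity.

Remove a collar of $\partial D$ to obtain a planar piece $D'\subseteq\inte D$ whose boundary has no vertical side. It suffices to show $m(D')<\infty$. Let $I$ and $J$ be open sides of $\partial D'$. Two distinct crossings of $D'$ from $I$ to $J$, together with the parts of $I$ and $J$ between them, form a simple closed polygon. It bounds a planar piece $R\subseteq\inte D$. The connected set $X\setminus D'$ misses $\partial R$ and contains $\partial D$, so $R\subseteq D'$. Thus $R$ lies above $I$ and below $J$, which means that it is a band.

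By Lemma~\ref{lem:band}, the initial points of the crossings from $I$ to $J$ therefore form an interval. The length of the crossing is affine on this interval. So these crossings lie in the image of a compact Euclidean trapezoid under a $1$--Lipschitz map to $\Xb$. The union of these images over the finitely many pairs $(I,J)$ is compact and has finite area. It contains all crossings of $D'$ except for the finitely many that meet a vertex. By density, it contains $D'$.
\end{proof}

\section{The main theorem, consequences, and notes on sharpness}\label{sec:main}

We now combine the three preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that every planar piece $D$ closes up. In case (i), Lemma~\ref{lem:escape}~(ii) shows that $D$ leaks in neither of the two directions, so Proposition~\ref{prop:criterion} applies. In case (ii), Proposition~\ref{prop:area} applies. In case (iii), $D$ has finite area by Lemma~\ref{lem:PB} and Proposition~\ref{prop:dense}, and Proposition~\ref{prop:area} applies again.

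If a singularity lies in a planar end then, by Lemma~\ref{lem:top}~(i), it belongs to the closure of a planar piece. Hence it is conical.

If $X$ has finite genus $g$ then the same lemma shows that $\Xb$ is obtained from a compact subsurface of genus $g$ by attaching a compact disk of conical points to each boundary curve. So $\Xb$ is a closed translation surface of genus $g$.
\end{proof}

\noindent
For countably many singularities, the hypotheses of the theorem characterize the closed translation surfaces among the surfaces of finite genus.

\begin{cor}[Surfaces of finite genus]
Let $X$ be a translation surface of finite genus with countably many singularities. Then the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\Xb$ is a closed translation surface.
\item $X$ has finite area.
\item The flow is recurrent in two nonparallel directions.
\item The flow is recurrent in every direction.
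\item $X$ has a dense trajectory.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, each condition implies (a). Assume (a). Then (b) holds, and in each direction only countably many trajectories end in $\Sigma$. Poincar\'e recurrence gives (d), and hence (c). A closed translation surface has directions in which every trajectory that avoids the cone points is dense \cite{ZK}. This gives (e).
\end{proof}

\noindent
In \cite[Corollary 5.4]{Ran}, a Gauss--Bonnet formula is stated for surfaces of finite area with discrete singularities, each of which has countably many rotational components. The condition on the rotational components can now be dropped, and ``discrete'' can be weakened to ``countable''.

\begin{cor}[Gauss--Bonnet formula]
Let $X$ satisfy one of the hypotheses of Theorem~\ref{thm:main}, and let $g\leq\infty$ be its genus. For $\sigma\in\Sigma$, let $k_\sigma$ be the multiplicity if $\sigma$ is conical and $k_\sigma=\infty$ otherwise. Then
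\[
2g-2=\sum_{\sigma\in\Sigma}(k_\sigma-1).
\]
\end{cor}

\begin{proof}
If $g$ is finite, this is the classical formula for the closed translation surface $\Xb$, which has genus $g$. It remains to show that $g$ is finite if the sum is finite. In that case, $\Xb$ is a complete flat surface with finitely many cone points. Smoothing the metric near them gives a complete Riemannian metric with compactly supported curvature. By Huber's theorem \cite{Hub}, a complete surface with integrable curvature is homeomorphic to a closed surface minus finitely many points. So $X\subseteq\Xb$ has finite genus.
\end{proof}

\noindent
If we only want infinite genus from one wild singularity then a dense trajectory suffices without countability. A purely topological hypothesis suffices as well.

\begin{thm}[A single wild singularity]\label{thm:isolated}
Let $\sigma$ be a wild singularity of a translation surface $X$. If $X$ has a dense trajectory, or if $e(\sigma)$ is isolated in the space of ends, then $e(\sigma)$ is nonplanar. In particular, a translation surface with a wild singularity and finitely many ends has infinite genus.
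\end{thm}

\begin{proof}
Suppose that $e(\sigma)$ is planar, and let the planar piece $D$ be a neighbourhood of it. Lemmas~\ref{lem:PB} and~\ref{lem:nowild} show that there is no dense trajectory.

If $e(\sigma)$ is isolated, we can choose $D$ homeomorphic to $S^1\times[0,\infty)$. The periods of $\omega$ on $D$ then form a cyclic, hence discrete, subgroup $\Lambda\subseteq\C$. Let $s\subseteq D$ be a saddle connection from $\sigma$ to itself. Joining its two ends by shorter and shorter paths near $\sigma$ gives closed curves in $D$ whose periods converge to $\int_s\omega$. So $\int_s\omega\in\Lambda\setminus\{0\}$. This bounds the length of $s$ from below, contrary to Lemma~\ref{lem:short}.
\end{proof}

\noindent
We close with three examples that mark the limits of Theorem~\ref{thm:main}. The first one is the example of Hooper and Randecker \cite[Example 5.6]{Ran}, with summable lengths in place of theirs.

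\begin{exa}[Nested cylinders with linear area growth]\label{exa:nested}
Let $s_n$ be a horizontal segment of length $2^{-n}$ for $n\geq1$, and let $s_0$ be empty. Let $C_n$ be a half-infinite cylinder whose boundary circle consists of copies of $s_{n-1}$ and $s_n$. It lies above its boundary for odd $n$ and below it for even $n$. Remove the endpoints of the segments and glue $C_n$ to $C_{n+1}$ along $s_n$. The result $X$ has genus $0$, as it is a chain of surfaces of genus $0$ in which neighbours are glued along one arc.

The two endpoints of $s_1$ coincide, and $s_{n+1}$ has the same endpoints as $s_n$. So all endpoints define one singularity $\sigma$. Call the distance from a point of $C_n$ to the boundary circle its \emph{height}. If a Cauchy sequence has only finitely many terms in each $C_n$ then its heights tend to $0$, and it converges to $\sigma$. Hence $\sigma$ is the only singularity. It is wild because the saddle connections $s_n$ are arbitrarily short.

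Almost every horizontal trajectory is closed. The circumferences add up to $2$, so $m(B(\sigma,r))\leq2r$. Thus one recurrent direction does not suffice in (i), and linear area growth does not suffice in (ii).
\end{exa}

\begin{exa}[The genus need not be near the singularity]
Take the part of height at most $1$ in Example~\ref{exa:nested} and glue it to its mirror image along the horizontal boundary circles. This is a translation surface of area $4$. The same argument as before shows that it has exactly two singularities, both wild. The regular points within distance $1$ of either singularity form a surface of genus $0$. By Proposition~\ref{prop:absorb} and Poincar\'e recurrence, the flow is recurrent in every direction. So the end of a singularity in Theorem~\ref{thm:main} cannot be replaced by small balls around it.
\end{exa}

\begin{exa}[Staircase torus]
Let $K\subseteq\R/\Z$ be any Cantor set. Choose a nonconstant continuous function $h\colon\R/\Z\to[1,2]$ that is locally constant outside $K$. For instance, integrate the difference of two distinct nonatomic probability measures on $K$, rescale, and add a constant. Let $\alpha$ be irrational. In
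\[
P=\{(x,y)\in\R/\Z\times\R:0\leq y\leq h(x)\},
\]
identify $(x,h(x))$ with $(x+\alpha,0)$. We obtain a topological torus $M$. Remove the points $\sigma_x=(x,h(x))$ with $x\in K$. All remaining gluings are translations between horizontal segments, so the result $X$ is a translation surface of genus $1$ and area at most $2$.

Since $h$ is uniformly continuous, the inclusion of $\inte P$ with the Euclidean distance into $(X,d)$ is uniformly continuous. It extends to $P$ and, as $K$ is nowhere dense, induces a continuous surjection $M\to\Xb$. We claim that $d(\sigma_x,\sigma_{x'})$ equals the distance from $x$ to $x'$ in $\R/\Z$. Paths near $y=0$ give the upper bound. For the lower bound, note that the circle $y=1/2$ has distance at least $1/2$ from every $\sigma_x$. Off this circle, the function that equals $x$ above it and $x-\alpha$ below it is well-defined and locally $1$--Lipschitz. This proves the claim. Hence $\Sigma$ is isometric to $K$, and $M\to\Xb$ is a homeomorphism.

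Choose $x_1,x_2\notin K$ with $h(x_1)\neq h(x_2)$. The part of $P$ over $[x_1,x_2]$ with $y\geq3/4$ and the part over $[x_1+\alpha,x_2+\alpha]$ with $y\leq1/4$ together form a disk in $\Xb$. Its boundary lies in $X$, and the integral of $\omega$ along it is $\mathrm{i}\,(h(x_2)-h(x_1))\neq0$. So $\omega$ does not extend holomorphically over the disk, and some singularity is not conical.

By Baire's theorem, some orbit of the rotation by $\alpha$ misses $K$. It gives a dense vertical trajectory. Therefore both (ii) and (iii) fail if a set of singularities isometric to $K$ is allowed, however thin $K$ is. If $K$ is a null set then the vertical flow is a suspension of an irrational rotation, up to a null set. So one direction does not suffice in (i) even if its flow is recurrent and ergodic.
\end{exa}

\begin{thebibliography}{DHV24}

\bibitem[AB50]{AB}
L.~Ahlfors and A.~Beurling, \emph{Conformal invariants and function-theoretic null-sets}, Acta Math. \textbf{83} (1950), 101--129.

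\bibitem[AS60]{AS}
L.~Ahlfors and L.~Sario, \emph{Riemann surfaces}, Princeton University Press, 1960.

\bibitem[Bow12]{Bow}
J.~P. Bowman, \emph{Finiteness conditions on translation surfaces}, arXiv:1203.1903.

\bibitem[BV13]{BV}
J.~P. Bowman and F.~Valdez, \emph{Wild singularities of flat surfaces}, Israel J. Math. \textbf{197} (2013), 69--97.

\bibitem[DHV24]{DHV}
V.~Delecroix, P.~Hubert, and F.~Valdez, \emph{Infinite translation surfaces in the wild}, arXiv:2403.05424.

\bibitem[Hub57]{Hub}
A.~Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. \textbf{32} (1957), 13--72.

\bibitem[KKR19]{KKR}
S.~Kalmykov, L.~V. Kovalev, and T.~Rajala, \emph{Removable sets for intrinsic metric and for holomorphic functions}, J. Anal. Math. \textbf{139} (2019), 751--772.

\bibitem[Ran18]{Ran}
A.~Randecker, \emph{Wild translation surfaces and infinite genus}, Algebr. Geom. Topol. \textbf{18} (2018), 2661--2699. Numbering as in arXiv:1410.1501.

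\bibitem[Ric63]{Ric}
I.~Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. \textbf{106} (1963), 259--269.

\bibitem[ZK75]{ZK}
A.~N. Zemlyakov and A.~B. Katok, \emph{Topological transitivity of billiards in polygons}, Math. Notes \textbf{18} (1975), 760--764.

\end{thebibliography}

\end{document}
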